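\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hk}{\widehat{\mathfrak k}}
\newcommand{\hW}{\widehat W}
\newcommand{\WW}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\it Proof: }}

\begin{document}

\title{Chiral de Rham cohomology of Grassmannians and Temperley--Lieb diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
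\maketitle

\section{Introduction}

Let $X$ be the Grassmannian of $k$-planes in $\CC^n$, where $n\geq3$ and $1\leq k\leq n/2$, and let
\[
\Omega^{\rm ch}=\bigoplus_{p\in\ZZ}\Omega^{{\rm ch},p}
\]
be its chiral de Rham complex \cite{MSV}, graded by fermionic charge. The action of $G=SL_n$ on $X$ extends to a level $0$ action of the affine algebra $\hg=\widehat{\mathfrak{sl}}_n$ on this sheaf. The derivation $d\in\hg$ acts as minus the conformal weight. In this work we determine the character of every group $H^i(X,\Omega^{{\rm ch},p})$.

The alternating sum of these characters is the equivariant elliptic genus, but the individual groups are known in few cases. Malikov and Schechtman described them for $\mathbb P^1$ in \cite{MS1}. In \cite{MS2} they proved that $H^i(\mathbb P^N,\Omega^{\rm ch})$ is classical for $0<i<N$, and they left open the structure of $H^0$ and $H^N$ for $N>1$ (see \cite[2.5]{MS2}). K3 surfaces are treated in \cite{S}. Global sections are known on compact Ricci-flat K\"ahler manifolds \cite{LS} and on curves \cite{SX}. Arakawa and Malikov \cite{AM} solved the analogous problem for purely even chiral differential operators on full flag varieties, where the level is critical. To our knowledge, the chiral de Rham cohomology has not been computed for any Grassmannian with $k\geq2$.

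To state the answer, place nodes at the points of $\frac12+\ZZ$ on the top and on the bottom of a horizontal strip. A \emph{diagram} is a noncrossing matching of the nodes, invariant under translation by $n$, together with finitely many infinite horizontal \emph{lines}. An edge with two endpoints is a top arc, a bottom arc or a through strand. Edges are counted modulo translation. A diagram is \emph{admissible} if it is the identity, or if it has arcs and meets every vertical line with integer abscissa an even number of times. The product $DD'$ is obtained by putting $D$ above $D'$ and replacing each closed circle by a factor $2$. Let $\theta_i$ have top and bottom arcs joining $i\pm\frac12$, all other edges being vertical. For an element $x=s_{i_1}\cdots s_{i_m}$ of the affine Weyl group $\hW$, define integers $a_D(x)$ by
\begin{equation}\label{aD}
(\theta_{i_1}-1)\cdots(\theta_{i_m}-1)=\sum_D a_D(x)D .
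\end{equation}

We call an admissible diagram $D$ \emph{nested} if, for some $j\geq0$, its top arcs are those joining $\pm(r-\frac12)$, $1\leq r\leq j$. Let $\sigma_r$, $1\leq r\leq n-2j$, be the displacement to the right of the through strand which starts at the top node $j+r-\frac12$. For a bottom arc $c$ let $|c|$ be the distance between its endpoints, and for a line $c$ let $|c|=n$. Put
\begin{multline}\label{PD}
P_D(t,y)=y^{-j^2/2}\prod_{r=1}^j(1+t^{n-2r+1}y^n)\prod_c(y^{|c|/2}+y^{-|c|/2})\\
\times\sum_{I}(ty)^{\|I\|}\,y^{\frac12(\sum_{r\in I}\sigma_r-\sum_{r\notin I}\sigma_r)} .
\end{multline}
Here $c$ runs over the bottom arcs and the lines, $I$ runs over the $(k-j)$-element subsets of $\{1,\dots,n-2j\}$, and $\|I\|=\sum_{r\in I}r-\binom{k-j+1}2$. In particular $P_D=0$ if $j>k$.

Let $\rho$ be the affine Weyl vector and $\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}$ the Weyl--Kac denominator.

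\begin{theorem}\label{main}
For every $k$ and $n$ as above,
\[
\sum_{i,p}t^iy^p\ch H^i(X,\Omega^{{\rm ch},p})
=\frac1\Delta\sum_{x\in\hW}\ \sum_{D\ {\rm nested}}a_D(x)\,P_D(t,y)\,e^{x\rho}.
\]
\end{theorem}

An element of $\hW$ is \emph{fully commutative} if none of its reduced words contains $s_is_{i\pm1}s_i$. By Fan and Green \cite{FG}, sending a reduced word $s_{i_1}\cdots s_{i_m}$ to $\theta_{i_1}\cdots\theta_{i_m}$ is a bijection from these elements to the admissible diagrams. Write $D\mapsto x_D$ for its inverse, and $L(\lambda)$ for the simple $\hg$-module of highest weight $\lambda$. Our second result gives the composition factors.

\begin{theorem}\label{factors}
If $D$ is nested and has fewer than $n/2$ top arcs, then
\[
\sum_{i,p}t^iy^p\,[H^i(X,\Omega^{{\rm ch},p}):L(x_D\rho-\rho)]=P_D(t,y).
\]
If $n\neq2k$, no other simple module occurs.
\end{theorem}

Our method starts from the work of Dai \cite{D} on the upper half plane. Dai filters the chiral differential operators invariantly, proves that all modular forms in the graded pieces lift, with one critical case handled separately, and obtains the character by counting the pieces. On $X$ the graded pieces are homogeneous bundles, and their cohomology classes do not all lift. We show that they do lift after suitable translation functors for $\hg$ have been applied, and that these functors suffice to recover the character. The critical case is now $n=2k$. The link between translation functors and Temperley--Lieb algebras goes back, in finite type, to Bernstein, Frenkel and Khovanov \cite{BFK}.

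Section 2 sets up the filtration and states the lifting result, Theorem \ref{lift}. Section 3 proves it for diagrams without lines, which is enough when $n\neq2k$. Section 4 treats diagrams with lines. In Section 5 we deduce Theorems \ref{main} and \ref{factors}, and in Section 6 we answer the question of \cite{MS2} on projective space.

\section{The chiral de Rham complex of the Grassmannian}

In this section we express the cohomology through Wakimoto modules, index these modules by lattice paths, and formulate the lifting theorem.

We identify the Cartan subalgebra of $\g=\mathfrak{sl}_n$ with its dual by the trace form. Let $\omega$ be the $k$-th fundamental weight. Write $\g=\bar\nn\oplus\kk\oplus\nn$, where $\ad\omega$ acts on the summands by $-1,0,1$. Let $K$ and $\bar P$ be the connected subgroups with Lie algebras $\kk$ and $\bar\nn\oplus\kk$. Then $X\cong G/\bar P$, and $\gamma\mapsto\exp(-\gamma)\bar P$ identifies $\nn$ with the big cell $U$.

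Each component $\mathcal F$ of $\Omega^{\rm ch}$ of fixed charge and conformal weight has a finite $G$-invariant filtration whose quotients are tensor bundles \cite[\S3]{MSV}. These are sums of irreducible homogeneous bundles $\mathcal E_\lambda$, because $\bar\nn$ acts trivially on the tangent space. The $\g$-module $\nabla(\lambda)=\mathcal E_\lambda(U)$ is the dual parabolic Verma module of highest weight $\lambda$. A finite filtration by such modules will be called a \emph{flag}. Recall that modules with a flag are closed under direct summands and under tensoring with finite-dimensional modules \cite[Ch.~9]{H}.

For a $(\g,K)$-module $M$, let $R^iM=H^i(\g,K;\CC[G]\otimes M)$ be its derived Zuckerman module. For finite-dimensional $V$ we have
\begin{equation}\label{mackey}
R^i(M\otimes V)\cong R^iM\otimes V .
\end{equation}
If $M$ is a $\hg$-module, then so is $R^iM$, compatibly with the action of $G$ and with long exact sequences. An element $x\in\hg$ acts on $F:G\to M$ by $(xF)(g)=(\operatorname{Ad}(g^{-1})x)F(g)$. For these facts see \cite{DV} and \cite[Ch.~6]{Wa}.

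\begin{lemma}\label{compare}
If $\mathcal F$ is a component of $\Omega^{\rm ch}$ or a homogeneous bundle, then $H^i(X,\mathcal F)\cong R^i(\mathcal F(U))$ as $G$-modules.
\end{lemma}

\pf Let $Y=G/K$ and $\tilde X=\{(gK,x)\in Y\times X: x\in gU\}$. The variety $\tilde X\cong G\times_KU$ is affine, and $\pi:\tilde X\to X$ is locally trivial with fibre the affine space $\bar\nn\times\nn$. The transition maps of $\mathcal F$ are differential operators. Extending them $\OO_Y$-linearly gives a sheaf $\mathcal F_Y$ on $\tilde X$ with a flat connection along $Y$.

The complex $\pi_*(\Omega^\bullet_Y\otimes_{\OO_Y}\mathcal F_Y)$ has a finite filtration with quotients $\mathcal E\otimes\pi_*\Omega^\bullet_{\tilde X/X}$, where $\mathcal E$ runs over the graded pieces of $\mathcal F$. Each quotient is an acyclic resolution of $\mathcal E$, so the complex is an acyclic resolution of $\mathcal F$. Pull back along $(g,x)\mapsto(gK,gx)$ and let $g^{-1}$ act on $\mathcal F$. This identifies the global sections with the $K$-basic forms on $G$ with values in $\mathcal F(U)$, and the differential with that of Chevalley and Eilenberg. \qed

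\medskip
Let $\alpha_i,\Lambda_i$ $(i\in\ZZ/n)$ be the simple roots and fundamental weights of $\hg$, with $\Lambda_i(d)=0$ and $\rho=\sum\Lambda_i$. Let $\delta$ be the null root and $W=\langle s_1,\dots,s_{n-1}\rangle$. We denote by $\OO$ the category of weight modules over $\hg$ with the following properties: the level is an integer $>-n$, the weights lie in $\sum\ZZ\Lambda_i+\ZZ\delta$, the eigenvalues of $d$ are bounded above, and each eigenspace of $d$ is finitely generated over $\g$ and locally finite over $\kk\oplus\nn$.

From now on $\xi$ and $\eta$ denote dominant integral weights of positive level, and $W_\xi,W_\eta$ their stabilizers in $\hW$. Let $\OO_\xi$ consist of the modules whose simple subquotients have highest weights in $\hW\xi-\rho$. By \cite{KK,DGK}, applied to finitely generated submodules, every $M\in\OO$ is the direct sum of its components in the $\OO_\xi$. Moreover $M\in\OO_\xi$ if and only if its \emph{numerator} $\Delta\ch M$ is supported on $\hW\xi$. For $M\in\OO_\xi$ and $x\in\hW$ we put
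\[
f_M(x)=\text{the coefficient of $e^{x\xi}$ in }\Delta\ch M,\qquad
f^i_M(x)=\text{the coefficient of $e^{x\xi}$ in }\Delta\ch R^iM ,
\]
and extend both functions linearly to $\ZZ[\hW]$.

Next we recall the generalized Wakimoto modules of Feigin and Frenkel \cite{FF}, \cite[Ch.~6]{F}. Let $\mathcal B$ be the $\beta\gamma$-system generated by fields $\beta_e(z)$, $e\in\nn$, and an $\nn$-valued field $\gamma(z)$, with $\beta_e(z)\gamma(z')\sim e/(z-z')$. Let $M$ be a smooth module over the affinization $\hk$ of $\kk$ for the form $(\kappa-n)(x,x')+\operatorname{tr}_\nn(\ad x\ad x')$. Then $\WW(M)=\mathcal B\otimes M$ is a $\hg$-module of level $\kappa-n$, with
\begin{equation}\label{wak}
x(z)=\ :\!\beta_{(e^{\ad\gamma}x)_\nn}\!:+\big((e^{\ad\gamma}x)_\kk\big)^M+(\kappa-n)(\partial\gamma,x).
\end{equation}
Here the subscripts $\nn$ and $\kk$ denote components, and the superscript $M$ denotes currents acting on $M$.

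Let $\hW_K\subset\hW$ be the Weyl group of $\hk$. Call an integral weight $\mu$ of level $\kappa>0$ \emph{$K$-regular} if $(\mu,\alpha)>0$ for all positive real roots $\alpha$ of $\hk$. For such $\mu$ there is a simple integrable $\hk$-module $M$ for which $\WW(M)$ has highest weight $\mu-\rho$. We write $\WW(\mu)$ for this $\WW(M)$. By the Weyl--Kac formula for $\hk$,
\begin{equation}\label{num}
\Delta\ch\WW(\mu)=\sum_{u\in\hW_K}\sgn(u)e^{u\mu}.
\end{equation}
The set $\hW^K=\{w: w\rho\text{ is $K$-regular}\}$ represents the cosets $\hW_K\backslash\hW$. Put $W^K=W\cap\hW^K$, and for $w\in\hW^K$ put
\[
\WW_w=\WW(w\rho),\qquad p(w)=(\rho-w\rho,\omega),\qquad f_w=f_{\WW_w},\qquad f_w^i=f^i_{\WW_w}.
\]
For $v\in W^K$, the number $p(v)$ is the length $\ell(v)$.

\begin{lemma}\label{decomp}
We have $\Omega^{{\rm ch},p}(U)\cong\bigoplus_{p(w)=p}\WW_w$. In particular, the $d$-eigenspaces of $\WW_w$ have flags.
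\end{lemma}

\pf The current of a vector field $v$ is $\sum:\!v^i\beta_i\!:+\sum\partial_jv^i:\!\phi^j\psi_i\!:$. For $v=(e^{\ad\gamma}x)_\nn$ this is (\ref{wak}) with $\kappa=n$ and $M$ the fermionic Fock space. The latter is integrable, hence completely reducible. So $\Omega^{{\rm ch},p}(U)$ is a sum of modules $\WW(\mu)$. Since $\omega$ acts on the fermions of charge $p$ by $-p$, we have $p=(\rho-\mu,\omega)$, and no cancellation occurs in the alternating sum over $p$. Bosons and fermions have the same weights, so
\[
\sum_p(-1)^p\Delta\ch\Omega^{{\rm ch},p}(U)=\Delta=\sum_{x\in\hW}\sgn(x)e^{x\rho}.
\]
Now compare with (\ref{num}). \qed

\medskip
Consider the right module $\mathcal M=\sgn\otimes_{\hW_K}\ZZ[\hW]$, and declare its basis $m_w=1\otimes w$, $w\in\hW^K$, orthonormal. Then (\ref{num}) reads
\begin{equation}\label{fw}
f_w(h)=\langle m_1h,m_w\rangle,\qquad h\in\ZZ[\hW].
\end{equation}
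A \emph{path} is a function $H:\ZZ\to\ZZ$ with steps $\pm1$ such that $H(0)$ is even and $H(i+n)=H(i)+2k-n$. The stabilizer of $\omega$ in $\hW$ is $\hW_K$, and its orbit is $W\omega+\ZZ\delta$. Hence
\[
H_w(i)=2(\Lambda_i,w^{-1}\omega)-(n-2k)i/n
\]
defines a bijection from $\hW^K$ to the set of paths. We have $w\in W^K$ if and only if $H_w(0)=0$. The path $H_1$ makes $k$ steps up and then $n-k$ steps down, and
\begin{equation}\label{area}
p(w)=\tfrac12\sum_{i=1}^n\big(H_1(i)-H_w(i)\big).
\end{equation}
The number $(w\alpha_i,\omega)$ is $1$ if $H_w$ has a peak at $i$, is $-1$ if it has a valley, and is $0$ otherwise. In the first two cases $H_{ws_i}$ is obtained by exchanging peak and valley. In the last case $w\alpha_i$ is a root of $\hk$. Writing $\theta_i$ also for $1+s_i\in\ZZ[\hW]$, we get
\begin{equation}\label{theta}
m_w\theta_i=\begin{cases}m_w+m_{ws_i}&\text{if $H_w$ has a peak or a valley at $i$,}\\0&\text{otherwise.}\end{cases}
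\end{equation}

A \emph{monomial} is a product of elements $\theta_i$. Let $\theta_D$ be the monomial given by a reduced word of $x_D$. Let $\mathcal I\subset\ZZ[\hW]$ be the two-sided ideal generated by the elements
\[
E_i=\theta_i\theta_{i+1}\theta_i-\theta_i=\sum_{u\in\langle s_i,s_{i+1}\rangle}u .
\]
We use two results of \cite[\S4]{FG}. First, $\theta_D\mapsto D$ identifies $\ZZ[\hW]/\mathcal I$ with the algebra spanned by the admissible diagrams. Second, $D$ has a top (bottom) arc joining $i\pm\frac12$ if and only if $s_i$ is a left (right) descent of $x_D$.

A \emph{labelling} of $D$ assigns integers to the regions of its complement, so that labels differ by $\pm1$ across each edge and translation by $n$ adds $2k-n$. Reading the labels at the integer points of the boundary gives a top path and a bottom path. As in the usual height models,
\begin{equation}\label{label}
\langle m_v\theta_D,m_w\rangle=\#\{\text{labellings of $D$ with top path $H_v$ and bottom path $H_w$}\}.
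\end{equation}
Indeed, the right side defines a representation of the diagram algebra, since the inside of a circle has two possible labels. On the generators it agrees with (\ref{theta}). In particular $\mathcal M\mathcal I=0$.

We can now state the lifting theorem. As Section 3 will show, its right side counts cohomology classes of the graded pieces of a flag, and its left side counts the classes which survive.

\begin{theorem}\label{lift}
For every nested diagram $D$, every $w\in\hW^K$ and every $i$,
\[
f^i_w(\theta_D)=\sum_{v\in W^K,\ \ell(v)=i}\langle m_v\theta_D,m_w\rangle .
\]
\end{theorem}

\section{Lifting for diagrams without lines}

In this section we show that translation functors are compatible with cohomology. We then prove Theorem \ref{lift} when $D$ has no lines.

\begin{lemma}\label{block}
If $M\in\OO_\xi$, then $R^iM\in\OO_\xi$.
\end{lemma}

\pf The $d$-eigenspaces of $R^iM$ are finite-dimensional, so $R^iM\in\OO$. First let $M$ be the dual $\widehat\nabla(\lambda)$ of an affine parabolic Verma module. As a graded $\g$-module it is $\nabla(\lambda)\otimes\Sym(\tau^{-1}\g[\tau^{-1}])$. By (\ref{mackey}), Lemma \ref{compare} and Bott's theorem, the numerator of $R^iM$ is $0$ or $\pm\sum_{v\in W}\sgn(v)e^{v(\lambda+\rho)}$. So the lemma holds for this $M$.

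Now fix a simple module $L(\lambda')\notin\OO_\xi$. The function $q(M)=\sum_i[R^iM:L(\lambda')]$ on $\OO_\xi$ vanishes on one term of a short exact sequence whenever it vanishes on the other two. It vanishes if all eigenvalues of $d$ on $M$ are less than $\lambda'(d)$. Every $M$ has a finite filtration whose quotients are of this kind or are simple modules $L(\lambda)$ with $\lambda(d)\geq\lambda'(d)$. As $\xi$ has positive level, there are only finitely many such $\lambda\in\hW\xi-\rho$. The simple subquotients of $\widehat\nabla(\lambda)/L(\lambda)$ have highest weights less than $\lambda$. By induction $q(L(\lambda))=0$, and so $q=0$. \qed

\medskip
Suppose that $\eta$ has greater level than $\xi$, and let $\Lambda$ be the dominant conjugate of $\eta-\xi$. For $M\in\OO_\xi$, let $T_\xi^\eta M$ be the component of $M\otimes L(\Lambda)$ in $\OO_\eta$. This is the affine version of Jantzen's translation functor (cf.\ \cite{KT2}). It is exact, and it preserves the existence of flags on the $d$-eigenspaces. We only ever raise the level, and no adjoint functors are needed.

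\begin{lemma}\label{trans}
For $M\in\OO_\xi$ and $N=T_\xi^\eta M$,
\[
f_N(x)=\sum_{u}f_M(xu),\qquad f^i_N(x)=\sum_uf^i_M(xu),
\]
where $u$ runs over $W_\eta/(W_\xi\cap W_\eta)$.
\end{lemma}

\pf A term $e^{xu\xi}$ of the numerator of $M$ contributes to $f_N(x)$ the multiplicity of $\eta-u\xi$ in $L(\Lambda)$. Every weight $\nu$ of $L(\Lambda)$ satisfies $|\nu|^2\leq|\Lambda|^2$ \cite[Prop.~11.4]{K}, whereas
\[
|\eta-u\xi|^2=|\Lambda|^2+2(\eta,\xi-u\xi)\geq|\Lambda|^2 .
\]
If equality holds, then $\xi-u\xi$ is a sum of simple roots orthogonal to $\eta$. The $W_\eta$-dominant conjugate of $u\xi$ is then dominant, and hence equals $\xi$. Conversely, if $u\xi\in W_\eta\xi$, then $\eta-u\xi$ is an extremal weight and has multiplicity one. This proves the first formula.

By (\ref{mackey}) and Lemma \ref{block}, $R^iN$ and $T_\xi^\eta R^iM$ have the same character. So the second formula follows from the first. \qed

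\medskip
For regular $\xi$, let $\Theta_r$ be a translation to a weight with stabilizer $\{1,s_r\}$, followed by a translation to a regular weight. For a monomial $b=\theta_{r_1}\cdots\theta_{r_m}$, put $\Theta_b=\Theta_{r_1}\circ\cdots\circ\Theta_{r_m}$, with any choice of weights of increasing level. Lemma \ref{trans} gives
\begin{equation}\label{wall}
f_{\Theta_b\WW_w}(h)=f_w(hb),\qquad f^i_{\Theta_b\WW_w}(h)=f^i_w(hb).
\end{equation}

\noindent{\it Proof of Theorem \ref{lift} (for $D$ without lines): }
Let $M=\Theta_{\theta_D}\WW_w$. It lies in $\OO_\xi$ for some regular $\xi$. Let $M_0$ be its $d$-eigenspace with eigenvalue $\xi(d)$, and let $V$ be the simple $\g$-module with highest weight the finite part of $\xi-\rho$.

The elements of $\hW\xi$ with the largest value on $d$ form the orbit $W\xi$. Taking this part of the numerators, we find that $R^iM_0$ is a sum of $f^i_M(1)=f^i_w(\theta_D)$ copies of $V$. We also find that a flag of $M_0$ consists of the modules $\nabla(v\xi-\rho)$, $v\in W^K$, with multiplicities
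\[
f_M(v)=\langle m_v\theta_D,m_w\rangle .
\]
By Bott's theorem, $R^i\nabla(v\xi-\rho)$ is $V$ for $i=\ell(v)$ and zero otherwise. It therefore suffices to show that the lengths of the $v$ which occur have the same parity, for then all connecting maps vanish.

Let $D$ have $j$ top arcs, and consider a labelling with top path $H_v$. Then $H_v(-r)=H_v(r)$ for $0\leq r\leq j$. So $H_v$ is determined by the sets
\begin{equation}\label{SI}
\begin{aligned}
S&=\{1\leq r\leq j: H_v(r)<H_v(r-1)\},\\
I&=\{1\leq r\leq n-2j: H_v(j+r)>H_v(j+r-1)\},
\end{aligned}
\end{equation}
and $|I|=k-j$. Adding $r$ to $S$ lowers the path by $2$ at $r,\dots,n-r$. Hence by (\ref{area}),
\begin{equation}\label{length}
\ell(v)=\sum_{r\in S}(n-2r+1)+\|I\|\equiv(n-1)|S|+\|I\|\pmod 2 .
\end{equation}
As $D$ has no lines, the regions which contain the top points $j,\dots,n-j$ reach the bottom. Their labels are therefore determined by $w$. They in turn determine $I$ and $H_v(j)=j-2|S|$. So $w$ determines the parity of $\ell(v)$. \qed

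\section{Lifting for diagrams with lines}

In this section we finish the proof of Theorem \ref{lift}. A diagram with lines has $n/2$ top arcs. If $n\neq2k$, it has no labellings, so $M_0=0$ in the preceding proof and the theorem holds. We assume from now on that $n=2k$, and hence $k\geq2$. The parity argument fails in this case. We will show instead that the translation responsible for a line splits.

A \emph{Wakimoto filtration} is a finite filtration with quotients of the form $\WW(\mu)$. By (\ref{num}), the multiplicity of $\WW(\mu)$ in it is the coefficient of $e^\mu$ in the numerator.

\begin{lemma}\label{tensor}
Translation functors preserve the existence of a Wakimoto filtration.
\end{lemma}

\pf Let $M$ be a simple integrable $\hk$-module and $L=L(\Lambda)$. Write $L=\bigoplus_cL_c$, where $\omega$ acts on $L_c$ by $c$. The operator $A=\Res_z\gamma(z)^L$ on $\mathcal B\otimes M\otimes L$ preserves weights and raises $c$ by one, so it is locally nilpotent. If $L$ has level $l$, then
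\[
e^A\beta_e(z)e^{-A}=\beta_e(z)-e^L(z),\qquad e^Ax^L(z)e^{-A}=(e^{\ad\gamma}x)^L+l(\partial\gamma,x).
\]
The second formula uses that $\nn$ is abelian. By (\ref{wak}), conjugation by $e^A$ turns the action of $x(z)$ on $\WW(M)\otimes L$ into its action on $\WW(M\otimes L)$ plus the term $(x_{\bar\nn})^L(z)$. That term lowers $c$.

Thus, after conjugation, the subspaces $\mathcal B\otimes M\otimes L_{\leq c}$ are submodules, with layers $\WW(M\otimes L_c)$. This filtration is finite on each $d$-eigenspace. Each $M\otimes L_c$ is integrable, so each layer is a sum of modules $\WW(\mu)$. By Lemma \ref{trans}, only finitely many of these lie in $\OO_\eta$. \qed

\medskip
We next construct a homomorphism at $\kappa=k$. There $[\kk,\kk]$ has level $0$ and acts trivially on integrable modules. The simple integrable $\hk$-modules are therefore the Fock modules $\pi_a$, $a\in\ZZ$, with highest vector $|a\rangle$ of weight $a\omega$. The current $\epsilon(z)=\frac2k\omega^M(z)$ has norm $2$, and $\epsilon_0|a\rangle=a|a\rangle$. So $\bigoplus_{a\text{ even}}\pi_a$ is the lattice vertex algebra of type $A_1$, and $\bigoplus_{a\text{ odd}}\pi_a$ is a module over it. The vertex operator $\Phi(z)$ of $|-2\rangle$ satisfies
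\begin{equation}\label{Phi}
\Phi(z)|a\rangle=\pm z^{-a}\big(|a-2\rangle+O(z)\big).
\end{equation}
Since $\nn$ is the space of $k\times k$ matrices, we may form $\det\beta(z)=\det(\beta_{e_{ij}}(z))$. The following operator is an analogue of the usual screening operator for $\widehat{\mathfrak{sl}}_2$ \cite{F}.

\begin{lemma}\label{screen}
The map $\mathcal S=\Res_z\det\beta(z)\Phi(z):\WW(\pi_a)\to\WW(\pi_{a-2})$ commutes with all $x(z)$, $x\in\g$.
\end{lemma}

\pf We work in the vertex algebra $\mathcal B\otimes\bigoplus_{a\text{ even}}\pi_a$. There $\mathcal S$ is the derivation $s_{(0)}$, where $s=\det(\beta_{-1})|-2\rangle$, and it is enough to prove that $\mathcal Sx=0$ for $x\in\g$. If $x\in\kk\oplus\nn$, then $x_{(m)}s=0$ for all $m\geq0$, because $s$ contains no $\gamma$ and is $\kk$-invariant. So $\mathcal Sx=0$ by skew-symmetry.

Let $\bar e\in\bar\nn$ and $u=\mathcal S\bar e$. For $x\in\kk\oplus\nn$ we have $x_{(m)}u=\mathcal S(x_{(m)}\bar e)$. It follows that $\bar e\mapsto u$ is $\kk$-equivariant, that $\kk_{(1)}u=0$, and that $\nn_{(m)}u=0$ for $m\geq0$. The last condition says that $u$ contains no $\gamma$. The $\omega$-weight of $u$ is $-1$ and that of $|-2\rangle$ is $-k$, so $u$ has degree $k-1$ in the $\beta$'s. By conformal weight, $u$ is obtained from $|-2\rangle$ by creation operators of total weight $k$. Hence
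\[
u\in\big(\beta_{-2}\Sym^{k-2}(\beta_{-1})\oplus\epsilon_{-1}\Sym^{k-1}(\beta_{-1})\big)|-2\rangle .
\]
The twist of $\bar\nn$ by $2\omega$ is the $\kk$-module of $(k-1)\times(k-1)$ minors. By the Cauchy and Pieri formulas, it occurs once in $\nn\otimes\Sym^{k-2}\nn$ and once in $\Sym^{k-1}\nn$. Therefore
\[
u=(c\,\partial C_{\bar e}+c'\epsilon_{-1}C_{\bar e})|-2\rangle ,
\]
where $C_{\bar e}\in\mathcal B$ is the derivative of $\det(\beta_{-1})$ in the direction $\bar e$, and $c,c'$ do not depend on $\bar e$. For $x\in[\kk,\kk]$ we get $0=x_{(1)}u=c\,(x_{(0)}C_{\bar e})|-2\rangle$. As $k\geq2$, this gives $c=0$. Then $\omega_{(1)}u=0$ gives $c'=0$. \qed

\medskip
Let $J$ and $J'$ be the sets of even and of odd residues modulo $n$, in either order. Put
\[
s_J=\prod_{i\in J}s_i,\qquad W_J=\langle s_i: i\in J\rangle,\qquad Z_J=\prod_{i\in J}\theta_i=\sum_{u\in W_J}u .
\]
Let $\mathcal U_J$ be the set of $u\in\hW^K$ whose path has a peak at every point of $J$. Suppose $W_\xi=W_J$. For $w\in\hW^K$, the weight $w\xi$ is $K$-regular if and only if $m_wZ_J\neq0$. The distinct $K$-regular weights in $\hW\xi$ are the $u\xi$ with $u\in\mathcal U_J$.

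\begin{lemma}\label{split}
Let $\xi=\sum_{i\in J'}\Lambda_i$ and $\eta=\Lambda_{i_0}+\sum_{i\in J}\Lambda_i$, where $i_0\in J$. For $u_0\in\mathcal U_J$, the module $T_\xi^\eta\WW(u_0\xi)$ is a direct sum of two modules $\WW(\mu)$.
\end{lemma}

\pf The weights $\xi,\eta$ have levels $k,k+1$ and stabilizers $W_J,W_{J'}$. So $L=L(\Lambda)$ has level one, and we use its lattice realization. Put
\[
u_1=u_0s_J,\qquad u_2=u_1s_{J'},\qquad u_3=u_2s_J .
\]
Each step turns all peaks of a zigzag path into valleys. We have $u_0\xi=u_1\xi$, $u_1\eta=u_2\eta$ and $u_2\xi=u_3\xi$. By Lemmas \ref{trans} and \ref{tensor}, the module $N=T_\xi^\eta\WW(u_1\xi)$ has the two Wakimoto quotients $\WW(u_0\eta)$ and $\WW(u_1\eta)$. Likewise $N'=T_\xi^\eta\WW(u_2\xi)$ has $\WW(u_2\eta)$ and $\WW(u_3\eta)$.

Let $\nu_r=u_r(\eta-\xi)$, an extremal weight of $L$, and let $c_r=(\nu_r,\omega)$. In the filtration of Lemma \ref{tensor}, $\WW(u_r\eta)$ lies in the layer $c_r$. Since $(u\alpha_i,\omega)=1$ at a peak,
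\[
c_0-c_1=k+1,\qquad c_2-c_1=k,\qquad c_2-c_3=k+1 .
\]
So $\WW(u_1\eta)$ is a submodule of $N$, and the same module $\WW(u_2\eta)$ is a quotient of $N'$.

Write $\WW(u_1\xi)=\WW(\pi_a)$. As $|\omega|^2=k/2$, we have $\WW(u_2\xi)=\WW(\pi_{a-2})$, and
\[
\zeta:=u_1\xi-u_2\xi=\nu_2-\nu_1=2\omega+m\delta
\]
for some $m$. From $|u_1\xi|^2=|u_2\xi|^2$, $|\nu_1|^2=|\nu_2|^2$ and $|\zeta|^2=2k$ we obtain
\[
k=(u_1\xi,\zeta)=k^2+ak+km,\qquad -k=(\nu_1,\zeta)=2c_1+m .
\]
Hence
\begin{equation}\label{residue}
2c_1-a=-1 .
\end{equation}

After conjugation by $e^A$, the map $\mathcal S\otimes1$ becomes $\Res_z\det(\beta_{e_{ij}}(z)-e_{ij}^L(z))\Phi(z)$. It raises $c$ by at most $k$. The induced map from the layer $c_1$ to the layer $c_2$ is $1\otimes\varphi$, where
\[
\varphi=(-1)^k\Res_z\Phi(z)\det(e^L_{ij}(z)):\ \pi_a\otimes L_{c_1}\longrightarrow\pi_{a-2}\otimes L_{c_2}.
\]
By Lemma \ref{screen}, $\varphi$ commutes with the currents of $\kk$. In terms of free fermions $e^L_{ij}=\psi_i\psi^*_j$ for $i\leq k<j$. So the determinant equals $k!\prod_{i\leq k}\psi_i\psi^*_{k+i}$, a nonzero multiple of the lattice vertex operator of $e^{2\omega}$. It sends $e^{\nu_1}$ to a nonzero multiple of $z^{2c_1}(e^{\nu_2}+O(z))$. By (\ref{Phi}) and (\ref{residue}),
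\[
\varphi(|a\rangle\otimes e^{\nu_1})\in\CC^\times\,|a-2\rangle\otimes e^{\nu_2}.
\]
Both vectors have weight $u_1\eta-\rho$. Hence the homogeneous map $\mathcal S$ also commutes with $d$, and it induces a map $N\to N'$. As $\nu_1$ and $\nu_2$ are extremal, the two vectors span their weight spaces. They are therefore the highest vectors of the simple $\hk$-modules which define $\WW(u_1\eta)$ and $\WW(u_2\eta)$. So the composite
\[
\WW(u_1\eta)\longrightarrow N\longrightarrow N'\longrightarrow\WW(u_2\eta)
\]
is an isomorphism, and $N$ splits. \qed

\medskip
For $h\in\ZZ[\hW]$, consider the formal sum $F^i(h)=\sum_wf^i_w(h)m_w$. The algebra $\ZZ[\hW]$ acts on such sums from the right.

\begin{lemma}\label{linear}
Let $b=Z_{J'}$, or let $b$ be a monomial such that $Z_Jb$ is a diagram without lines. Then $F^i(hZ_Jb)=F^i(hZ_J)\,b$ for all $h$.
\end{lemma}

\pf We first claim that if $W_\xi=W_J$ and $m_wZ_J\neq0$, then
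\begin{equation}\label{sing}
f_{\WW(w\xi)}(h)=f_w(hZ_J),\qquad f^i_{\WW(w\xi)}(h)=f^i_w(hZ_J).
\end{equation}
Choose $\xi'$ of large level with stabilizer $W_J$. Both $T_\rho^{\xi'}\WW_w$ and $T_\xi^{\xi'}\WW(w\xi)$ have the character of $\WW(w\xi')$, so by Lemma \ref{tensor} they are isomorphic to it. Now (\ref{sing}) follows from Lemma \ref{trans}. If $m_wZ_J=0$, then $T_\rho^{\xi'}\WW_w=0$, and so $f_w(hZ_J)=f^i_w(hZ_J)=0$.

Fix $w$. We construct a direct sum $N$ of Wakimoto modules, in some $\OO_\eta$ with $W_\eta=W_J$, such that
\[
f_N(h)=f_w(hZ_Jb),\qquad f_N^i(h)=f^i_w(hZ_Jb).
\]
Suppose that $b=Z_{J'}$. If $m_wZ_{J'}=0$, take $N=0$. Otherwise take $N=T_\xi^\eta\WW(w\xi)$ and use (\ref{sing}) and Lemmas \ref{trans} and \ref{split}, with $J$ and $J'$ interchanged.

For the other $b$, let $N$ be a translation of $\Theta_b\WW_w$ to such an $\eta$. Its Wakimoto filtration has length $\sum_{u\in\mathcal U_J}\langle m_uZ_Jb,m_w\rangle$. This is at most $1$, because $w$ determines the label of the region outside all arcs, and that label determines $u$.

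In both cases $\WW(u\eta)$ occurs in $N$ with multiplicity $f_N(u)=\langle m_uZ_Jb,m_w\rangle$. Applying $R^i$ to the direct sum and using (\ref{sing}), we get
\[
F^i(hZ_Jb)=\sum_{u\in\mathcal U_J}f^i_u(hZ_J)\,m_uZ_Jb .
\]
The lemma follows on comparing this with the case $b=1$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{lift} (for $D$ with lines): }
Let $D$ have $l\geq1$ lines, and let $Z_0,\dots,Z_l$ be alternately $Z_J$ and $Z_{J'}$. Let $D'$ be the diagram without lines which has the top arcs of $D$ and the bottom arcs of $Z_0$. Let $D''$ be the one with the top arcs of $Z_l$ and the bottom arcs of $D$. Counting crossings with a vertical line shows that exactly one choice of $J$ makes $D'$ admissible, and that $D''$ is then admissible too.

By the description of descents in Section 2, $\theta_{D'}=b'Z_0$ and $\theta_{D''}=Z_lb$ for some monomials $b',b$. Each product $Z_rZ_{r+1}$ creates one line, so
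\[
\theta_D\equiv b'Z_0Z_1\cdots Z_lb\pmod{\mathcal I}.
\]
The functions $f^i_w$ vanish on $\mathcal I$ by Lemma \ref{vanish} below, whose proof uses only Section 3. Applying Lemma \ref{linear} repeatedly, and then the theorem for $D'$, we obtain
\[
F^i(\theta_D)=F^i(\theta_{D'})Z_1\cdots Z_lb=\sum_{v\in W^K,\ \ell(v)=i}m_v\theta_{D'}Z_1\cdots Z_lb=\sum_{v\in W^K,\ \ell(v)=i}m_v\theta_D .
\]
This is the assertion. \qed

\section{Characters and composition factors of $H^i(X,\Omega^{\rm ch})$}

In this section we show that the numbers in Theorem \ref{lift} determine the characters, and we evaluate them.

\begin{lemma}\label{vanish}
The function $f^i_w$ vanishes on $\mathcal I$, and on $\theta_D$ whenever $D$ is not nested.
\end{lemma}

\pf Let $b$ be a monomial, and let $N$ be a translation of $\Theta_b\WW_w$ to a weight with stabilizer $\langle s_r,s_{r+1}\rangle$. Such weights exist because $n\geq3$. Then $f_N(h)=f_w(hE_rb)=0$, since $\mathcal M\mathcal I=0$. So $N=0$, and $f^i_w(hE_rb)=f^i_N(h)=0$. The elements $hE_rb$ span $\mathcal I$.

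The character of $R^i\WW_w$ is $W$-invariant, so $f^i_w(\theta_rh)=0$ for $r\not\equiv0$ modulo $n$. If $D$ is not nested, it has a top arc joining $r\pm\frac12$ for some such $r$. Then $\theta_r\theta_D=2\theta_D$, and the second claim follows. \qed

\begin{lemma}\label{count}
For nested $D$ we have $\sum_{i,w}t^iy^{p(w)}f^i_w(\theta_D)=P_D(t,y)$.
\end{lemma}

\pf By Theorem \ref{lift} and (\ref{label}), the left side is the sum of $t^{\ell(v)}y^{p(w)}$ over all labellings of $D$ with label $0$ at the top point $0$. Here $H_v$ and $H_w$ are the top and bottom paths. Such a labelling amounts to a free choice of the sets $S$ and $I$ in (\ref{SI}), with $|I|=k-j$, and of the jump across each bottom arc and each line.

By (\ref{area}),
\[
p(w)-\ell(v)=\tfrac12\sum_{i=1}^n\big(H_v(i)-H_w(i)\big).
\]
Each difference is the sum of the jumps along the vertical line at $i$. We collect these jumps edge by edge. The $r$-th top arc contributes $(2r-1)/2$ if $r\in S$, and $-(2r-1)/2$ otherwise. The $r$-th through strand contributes $\sigma_r/2$ if $r\in I$, and $-\sigma_r/2$ otherwise. A bottom arc or a line $c$ contributes $\pm|c|/2$.

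In view of (\ref{length}), the sum factorizes. The $r$-th top arc gives the factor
\[
y^{-(2r-1)/2}+(ty)^{n-2r+1}y^{(2r-1)/2}=y^{-(2r-1)/2}(1+t^{n-2r+1}y^n),
\]
and the other edges give the remaining factors of (\ref{PD}). \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}: }
By Lemmas \ref{compare}, \ref{decomp} and \ref{block},
\[
\Delta\ch H^i(X,\Omega^{{\rm ch},p})=\sum_{p(w)=p}\ \sum_{x\in\hW}f^i_w(x)e^{x\rho}.
\]
By (\ref{aD}) we have $x\equiv\sum_Da_D(x)\theta_D$ modulo $\mathcal I$. Lemma \ref{vanish} then gives
\[
f^i_w(x)=\sum_{D\text{ nested}}a_D(x)f^i_w(\theta_D).
\]
It remains to apply Lemma \ref{count}. \qed

\medskip
For the composition factors, let $C_x=\sum_{u\leq x}P_{u,x}(1)u$ be the Kazhdan--Lusztig basis of $\ZZ[\hW]$. We need three known facts.
\begin{enumerate}
\item For $M\in\OO_\rho$ we have $[M:L(x\rho-\rho)]=f_M(C_x)$ \cite{KT1}.
\item The structure constants of this basis are nonnegative \cite{L}.
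\item If $xs>x$, then $C_x(1+s)=C_{xs}+\sum_{u<x,\,us<u}\mu(u,x)C_u$. If $u<x$, $\mu(u,x)\neq0$, $xs'<x$ and $us'>u$, then $u=xs'$ \cite{KL}.
\end{enumerate}

\noindent{\it Proof of Theorem \ref{factors}: }
Let $f=\sum_{p(w)=p}f^i_w$. By (1), the multiplicities in question are the numbers $f(C_x)\geq0$. Let $\mathcal I'$ be the span of all $C_x$ which occur in a product $b'E_rb$ with monomials $b',b$. The elements $\theta_r$ and $E_r$ belong to the basis. So by (2), $\mathcal I'$ is a two-sided ideal, and by Lemma \ref{vanish}, $f$ vanishes on it.

If $x$ is not fully commutative, then $C_x$ is the leading term of such a product, so $C_x\in\mathcal I'$ and $f(C_x)=0$. Also $0\leq f(C_{x_D})\leq f(\theta_D)$ by (2). Hence only nested diagrams with at most $k$ top arcs can contribute. This proves the last assertion of the theorem.

By Lemma \ref{count}, it remains to show that $\theta_D\equiv C_{x_D}$ modulo $\mathcal I'$ for every admissible $D$ with fewer than $n/2$ top arcs. We use induction on the length of $x=x_D$. The claim is clear if $x$ is a product of commuting generators. Otherwise, by \cite[Prop.~3.1.2]{FG}, a generator can be cancelled on one side, say on the right. This means that $x=x's$ with $x'<x$, and that $x's'<x'$ for a generator $s'$ adjacent to $s$. The diagram of $x'$ has the same number of arcs as $D$, so $\theta_D\equiv C_{x'}(1+s)$ by induction.

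Suppose that a fully commutative $u\neq x$ occurs in this product. Then $us<u$, and hence $us'>u$. By (3), $u=x's'$. But then $x=us's$ has a reduced word ending in $ss's$, which is impossible. So $\theta_D\equiv C_x$. \qed

\begin{cor}
Let $0\leq i\leq\dim X$. If $(k-1)(n-k-1)<i<n-1$, then $H^i(X,\Omega^{\rm ch})=H^i(X,\Omega^i)$. For all other $i$, the space $H^i(X,\Omega^{\rm ch})$ is infinite-dimensional.
\end{cor}

\pf The identity diagram contributes the Gaussian binomial coefficient $\binom nk_{ty}$ to Theorem \ref{main}, which accounts for conformal weight $0$. For $j\geq1$, a term of $P_D$ which uses $t^{n-1}y^n$ from the factor $r=1$ has degree at least $n-1$ in $t$. Any other term has degree at most
\[
\sum_{r=2}^j(n-2r+1)+(k-j)(n-k-j)=(k-1)(n-k-1).
\]
This proves the first claim. For the second, apply Theorem \ref{factors} to $D=\theta_0$. The module $L(-\alpha_0)$ is infinite-dimensional, and
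\[
P_{\theta_0}=(1+y^{-1})(1+t^{n-1}y^n)\binom{n-2}{k-1}_{ty}
\]
contains every remaining power of $t$. \qed

\medskip
For $k=1$ this recovers the vanishing theorem of \cite{MS2}. For $k=2$ only the middle degree is classical, and for $k\geq3$ no degree is.

\section{Formulas for projective space}

In this section $k=1$, so $X=\mathbb P^N$ with $N=n-1\geq2$. For $m\in\ZZ$ put
\[
x_m=\begin{cases}s_0s_1\cdots s_m&\text{if }m\geq0,\\ s_0s_{-1}\cdots s_m&\text{if }m\leq0,\end{cases}
\qquad L_m=L(x_m\rho-\rho),
\]
with indices read modulo $n$. Let $Q$ be the chiral de Rham differential.

\begin{theorem}
The composition factors of $H^0(\mathbb P^N,\Omega^{{\rm ch},p})$ are $L_p$ and $L_{p+1}$, together with $\CC$ if $p=0$. Those of $H^N(\mathbb P^N,\Omega^{{\rm ch},p})$ are $L_{p-N-1}$ and $L_{p-N}$, together with $\CC$ if $p=N$. All multiplicities are one. For every $p$, the module $QH^0(\mathbb P^N,\Omega^{{\rm ch},p-1})$ of exact global sections is simple and isomorphic to $L_p$.
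\end{theorem}

\pf Two consecutive commuting letters in a reduced word produce at least two top arcs. Hence the nested diagrams with one top arc are exactly those of the $x_m$. Each letter after $s_0$ moves one through strand by $2$, so $\sum_r\sigma_r=-2m$. Formula (\ref{PD}) becomes
\[
P_D=(y^m+y^{m-1})(1+t^Ny^{N+1}).
\]
Together with $P_1=\sum_{i=0}^N(ty)^i$, Theorem \ref{factors} gives the composition factors.

The operator $Q$ commutes with $\hg$. The conformal weight operator is the anticommutator of $Q$ with a globally defined operator \cite{MSV}. So the cohomology of $Q$ on global sections is $\CC$, in charge $0$. Let $B^p$ be the module of exact sections of charge $p$. It is a subquotient of the sections of charge $p-1$ and of those of charge $p$, whose only common factor is $L_p$. Thus $B^p$ is $0$ or $L_p$. The factor $L_p$ of $H^0(\mathbb P^N,\Omega^{{\rm ch},p})$ must occur in $B^p$ or in $B^{p+1}$, and it cannot occur in the latter. So $B^p\cong L_p$. \qed

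\end{document}
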